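\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\title{The sharp running time of the quantum adiabatic algorithm\\ for Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case running time of Kieu's adiabatic algorithm for Diophantine
equations, in the untruncated Fock space. Let a polynomial have degree at most $d$ and
coefficients bounded by $h$, and let its absolute value have a minimiser of size at most $R$.
We bound the spectral gap from below and prove that time $(h^8R^{8d-6})^{(1+o(1))R}$ suffices
to find a minimiser, even when there are infinitely many. For two or more unknowns, $d\ge2$
and $h/R$ large, the leading constant in the exponent is sharp. Below the threshold, for every
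running time beyond a constant, some solvable equation yields one wrong Fock state with
probability close to one. We also prove that the majority rule for stopping the algorithm
declares $(2x+1)(x-m)=0$ unsolvable for all large $m$.
\end{abstract}

\section{Hilbert's tenth problem}
The equation
\[ (2x+1)(x-m)=0,\qquad m\in\mathbb N=\{0,1,2,\dots\}, \]
has exactly one solution in $\mathbb N$. A search that tries to lower the absolute value of the
left-hand side can nevertheless stop at $x=0$, because a high barrier separates that point
from the solution. Hilbert's tenth problem asks for a procedure that decides, for every
polynomial with integer coefficients, whether it has a zero. By the work of Davis, Putnam,
Robinson and Matiyasevich, no Turing machine does this~\cite{mat}.

Kieu proposed to decide the question by adiabatic evolution of bosonic modes~\cite{kieu1}.
His paper~\cite{source} simulates three small equations and announces two general statements,
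which are argued further in~\cite{kieu2}. The first is that the ground state is reached with high
probability in some finite time; no general bound on that time is given. The second is that
a Fock state observed with probability above $1/2$ must be the ground state.

Both have been disputed. Tsirelson~\cite{tsirelson} showed that a run of fixed duration misses
a sufficiently remote minimum, and Hodges~\cite{hodges} raised further objections.
Smith~\cite{smith} gave small systems in which an excited state ends with probability
near one. Kieu replied that the example closest to his Hamiltonian is an artefact of
truncation~\cite{reply}, and argued that the criterion holds in infinite
dimensions~\cite{kieuproof}. Recently Rudolph \emph{et al.}~\cite{rudolph} observed that there
appears to be no rigorous gap or time bound for the algorithm, so that it might need
infinite time. They proved such bounds for a different construction, which keeps the
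evolution in a finite-dimensional subspace.

Here we give gap and time bounds for the original algorithm, show that the time bound has the
best possible exponent, and disprove the criterion in infinite dimensions.
Section~2 recalls the algorithm and states the results. Section~3 collects the tools, and
Section~4 applies them, first to a general equation and then to two explicit families.

\section{The quantum algorithm and its running time}
\subsection{The adiabatic algorithm}
Let $D\in\mathbb Z[x_1,\dots,x_K]$ and $E_g=\min_{n\in\mathbb N^K}D(n)^2$. We call the points that attain
$E_g$ \emph{minimisers}. If $D=0$ is solvable in $\mathbb N^K$, they are its solutions.
Fix nonzero complex numbers $\alpha_1,\dots,\alpha_K$. On the Fock space $\ell^2(\mathbb N^K)$ put
\[ H_I=\sum_i(a_i^\dagger-\alpha_i^*)(a_i-\alpha_i),\qquad
   V=D(a_1^\dagger a_1,\dots,a_K^\dagger a_K)^2-E_g . \]
Subtracting $E_g$ changes only a global phase. Following the adiabatic method~\cite{farhi},
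the algorithm starts in the coherent state $|\alpha\rangle$ and runs for a time $T$. With $s=t/T$,
\begin{equation}\label{schr}
 i\partial_s\psi=T H(s)\psi,\qquad H(s)=(1-s)H_I+sV,\qquad\psi(0)=|\alpha\rangle .
\end{equation}
The occupation numbers are measured at $s=1$. Let $P_D(T)$ be the probability that the
outcome is a minimiser. For $s<1$ we also write
\[ H(s)=(1-s)L(\lambda),\qquad L(\lambda)=H_I+\lambda V,\qquad\lambda=s/(1-s). \]

\subsection{Gap, running time and stopping rule}
The \emph{size} of $n\in\mathbb N^K$ is $|n|=\sum_in_i$. For positive integers $K,d,h,R$, let
$\mathcal C(K,d,h,R)$ consist of the polynomials in at most $K$ unknowns, of degree at most $d$,
with coefficients of modulus at most $h$, that have a minimiser of size at most $R$. Set
\[ Q=h^2R^{2d-3/2}. \]
The letter $C$ denotes constants that may change from line to line. They may depend on
$K,d,\alpha$ and on the tolerances $\epsilon,\eta$ when these are present, but never on $D,h,R,T$, $s$
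or a truncation.

\begin{theorem}\label{upper}
Let $D\in\mathcal C(K,d,h,R)$. For $0\le s<1$, the two lowest eigenvalues of $H(s)$, counted with
multiplicity, differ by at least
\begin{equation}\label{gap}
 (1-s)\,e^{-CR}\,\bigl[(1+\lambda/R)\,Q\bigr]^{-2R-C\sqrt R}.
\end{equation}
For each $\epsilon\in(0,1)$ we have $P_D(T)\ge1-\epsilon$ whenever
\begin{equation}\label{time}
 T\ge e^{CR}\,Q^{4R+C\sqrt R}.
\end{equation}
\end{theorem}

The equation need not be solvable, $|D|$ need not grow at infinity, and there may be
infinitely many minimisers.

\begin{theorem}\label{lower}
Let $K,d\ge2$ and $\epsilon,\eta\in(0,1)$. There is a constant $C$ with the following property.
If $R\ge C$, $h\ge CR$ and
\[ 0<T\le Q^{(4-\eta)R}, \]
then some $D\in\mathcal C(K,d,h,R)$ has exactly one solution and $P_D(T)\le\epsilon$. If also $T\ge C$,
then $D$ can be chosen so that a single non-solution is observed with probability at least $1-\epsilon$.
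\end{theorem}

Thus, for $K,d\ge2$, as $R\to\infty$ and $h/R\to\infty$, the worst success probability over the
class passes from $0$ to $1$ at
\begin{equation}\label{threshold}
 T=\bigl(h^8R^{8d-6}\bigr)^{(1+o(1))R}.
\end{equation}

The procedure of~\cite{source} raises $T$ until some outcome has probability above $1/2$, and then
tests that outcome. It already fails with one unknown.

\begin{theorem}\label{stop}
Let $D=(2x+1)(x-m)$ and $m\to\infty$. The probability of the outcome $x=m$ tends to $0$ uniformly
for $0<T\le m^{7/3}$. The probability of $x=0$ tends to $1$ uniformly for $m^{9/4}\le T\le m^{7/3}$.
\end{theorem}

Hence, if $T$ is raised from a fixed value by a fixed factor at each stage, the procedure stops at a
non-solution for every large $m$, even when it is given exact probabilities.

\section{Analytical technicalities}
A diagonal unitary makes every $\alpha_i$ positive without changing $V$ or the outcome
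probabilities. Then
\[ H_I=N+A-X,\qquad N=\sum_ia_i^\dagger a_i,\quad A=\sum_i\alpha_i^2,\quad X=\sum_i\alpha_i(a_i+a_i^\dagger). \]
We call the points of $\mathbb N^K$ sites. The matrix $X$ joins the neighbours $n$ and $n+e_i$ with
weight $\alpha_i\sqrt{n_i+1}$. Its row sums satisfy $\sigma(n)\le2\sqrt{A(|n|+K)}$. We use
$H_I\ge0$ and $N\le2H_I+2A$ freely.

\subsection{Evolution in the infinite Fock space}
Let $\mathcal D$ be the space of vectors with $\|e^{cN}f\|<\infty$ for all $c$. For bounded $c\ge0$ and
$0<\delta\le1$ we have $\|e^{cN}Xf\|\le C\delta^{-1/2}\|e^{(c+\delta)N}f\|$.
Pass to the interaction picture of the diagonal part of $H(s)$. Taking $\delta=1/l$ bounds the
$l$-th term of the Dyson series by $(CT)^ll^{l/2}\|e^{(c+1)N}f\|/l!$ in the norm
$\|e^{cN}\cdot\|$. So the Schr\"odinger equation has a continuously differentiable solution in $\mathcal D$
for each initial vector in $\mathcal D$. Since $H(s)$ is symmetric, norms are conserved, and each
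continuously differentiable curve $\chi$ in $\mathcal D$ obeys
\begin{equation}\label{duhamel}
 \|\psi(s_2)-\chi(s_2)\|\le\|\psi(s_1)-\chi(s_1)\|+\int_{s_1}^{s_2}\|(i\partial_s-TH)\chi\|\,ds .
\end{equation}

Along any solution, $\frac{d}{ds}\av{H(s)/s}=-s^{-2}\av{H_I}\le0$. This is the energy
redistribution mechanism of Callison \emph{et al.}~\cite{callison}. It gives
\begin{equation}\label{mono}
 \av V_s\le\av{L(\lambda_1)}_{s_1}/\lambda_1\qquad(0<s_1<1,\ s_1\le s\le1),
\end{equation}
where $\lambda_1=s_1/(1-s_1)$. For the solution of~\eqref{schr}, $\av{H(s)}$ vanishes at $s=0$ and has
derivative $\av{\alpha|V|\alpha}$ there. Letting $s_1\to0$ gives
\begin{equation}\label{mono0}
 \av V_s\le\av{\alpha|V|\alpha}.
\end{equation}
Also $|d\av N/dt|\le|\av{[X,N]}|\le2\sqrt{A\av N}$. If all minimisers have size at least $R$,
Markov's inequality gives a quantitative form of Tsirelson's objection:
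\begin{equation}\label{speed}
 P_D(T)\le A(1+T)^2/R .
\end{equation}

\subsection{Truncation}
Let $H_M(s)$ and $L_M(\lambda)$ be the restrictions of our matrices to the sites with $|n|\le M$.
Their dimension is $\nu\le(M+1)^K$. We use them only to build trial vectors for~\eqref{duhamel};
the evolution is always the untruncated one.

We call an energy $E$ \emph{$(\rho,\gamma)$-confined} at $s$, where $0<\gamma\le1$, if
\[ H(s)_{nn}-E\ge\gamma+2(1-s)\sigma(n)\qquad\text{for all }|n|>\rho . \]
For $r\ge1$ put $\rho(r)=r+C\sqrt r$, with $C$ so large that $|n|-r\ge2+2\sigma(n)$ for $|n|>\rho(r)$.
Since $H(s)_{nn}=(1-s)(|n|+A)+sV(n)$, we have two sufficient conditions.
\begin{itemize}
\item[(a)] If $s<1$ and $E\le(1-s)(r+A+1)$, then $E$ is $(\rho(r),1-s)$-confined.
\item[(b)] If $E\le(1-s)(r+A)+s$, and $V(n)\ge2$ for $|n|>r$, then $E$ is $(\rho(r),1)$-confined.
\end{itemize}
Put $\|f\|_*=\max_n2^{\max(|n|-\rho,0)}|f_n|$. For a confined energy there is a decay estimate of
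Agmon's type~\cite{agmon}:
\begin{equation}\label{decay}
 (H_M-E)f=g\quad\Longrightarrow\quad\|f\|_*\le\max\{\|f\|,\ \|g\|_*/\gamma\}.
\end{equation}
Indeed, let $n$ attain $\|f\|_*$. If $|n|\le\rho$, then $\|f\|_*\le\|f\|$. Otherwise the equation at $n$
gives $(H_{nn}-E)\|f\|_*\le2(1-s)\sigma(n)\|f\|_*+\|g\|_*$. The proof also applies when a site is deleted.

For a run of duration $T\ge2$ we choose
\begin{equation}\label{cutoff}
 M=\lceil\rho+2\log_2T\rceil .
\end{equation}
Only the layer $|n|=M$ is coupled to the outside. So for $f$ supported in $|n|\le M$,
\begin{equation}\label{leak}
 \|(H-H_M)f\|\le\sqrt{A(M+1)\nu}\;T^{-2}\|f\|_* .
\end{equation}

The truncation $f$ of $|\alpha\rangle$ has $\av{f,H_If}=Ae^{-A}A^M/M!$. By min--max, the second eigenvalue of
$H_M(0)$ is at least that of $H_I$, which is $1$. Hence the ground state of $H_M(0)$ is, up to a phase,
within $C2^{-M}\le CT^{-2}$ of $|\alpha\rangle$.

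\subsection{Following one level}
We use the usual first-order adiabatic correction~\cite{kato,jrs} and a bound on the length of the
eigenvector's path, a quantity studied in~\cite{chiang}. An essentially inverse-square
dependence on the gap is known in other settings~\cite{cunningham,han}. We prove the version we
need, which covers excited levels and the truncation error.

\begin{lemma}\label{follow}
Let $M$ be given by~\eqref{cutoff}. Suppose that on $[s_1,s_2]$ a continuous simple eigenvalue $E(s)$
of $H_M(s)$ is $(\rho,\gamma)$-confined and lies at distance at least $\gamma$ from the other eigenvalues.
Let $\phi(s)$ be its real unit eigenvector. Then the untruncated evolution takes $\phi(s_1)$ to
$\phi(s_2)$, up to a phase and an error of norm at most
\[ Ch^2M^{2d+3K}/(\gamma^2T). \]
\end{lemma}

\begin{proof}
Both $E$ and $\phi$ may be taken real analytic. We first show that $\int\|\phi'\|\,ds\le2\nu^3$.
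Let $\Delta(E,s)=\det(E-H_M(s))$, and let $\Delta_n$ be the principal minor that omits $n$. These
polynomials have total degree at most $\nu$. By Cramer's rule, $\phi_n^2=\Delta_n/\partial_E\Delta$ along the curve
$(E(s),s)$. By analyticity, one irreducible factor of $\Delta$ vanishes on this whole curve. If
$\phi_n$ is not constant, that factor divides none of the polynomials $\Delta_n-c^2\partial_E\Delta$. By B\'ezout's
theorem, $\phi_n$ then takes each value $c\in[-1,1]$ at most $\nu^2$ times. Its total variation is
at most $2\nu^2$, and we sum over $n$.

Since $E_g\le D(0)^2\le h^2$, a number $w=Ch^2M^{2d}\ge1$ bounds $H_M'$ as an operator for both $\|\cdot\|$
and $\|\cdot\|_*$. In particular $|E'|\le w$. Let $S$ invert $H_M-E$ on $\phi^\perp$, with $S\phi=0$, and put
$\xi=S\phi'$. Then
\begin{equation}\label{derivs}
 (H_M-E)\phi'=-(H_M'-E')\phi,\qquad(H_M-E)\xi=\phi' .
\end{equation}
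So $\|\phi'\|\le w/\gamma$ and $\|\xi\|\le\|\phi'\|/\gamma\le w/\gamma^2$. Differentiating~\eqref{derivs} and
$\av{\phi,\xi}=0$, with $H_M''=0$, gives
\[ \xi'=-\av{\phi',\xi}\phi-2S^2(H_M'-E')\phi'-S(H_M'-E')\xi,\qquad\|\xi'\|\le7w\|\phi'\|/\gamma^2 . \]
Three applications of~\eqref{decay} give $\|\phi\|_*\le1$, $\|\phi'\|_*\le2w/\gamma$ and $\|\xi\|_*\le2w/\gamma^2$.

Take $\chi=e^{-iT\int E}(\phi+i\xi/T)$ in~\eqref{duhamel}. By~\eqref{derivs},
$\|(i\partial_s-TH_M)\chi\|=\|\xi'\|/T$. The two endpoint corrections, this residual and the
term~\eqref{leak} together contribute at most
\[ \Bigl(2+14\nu^3+3\sqrt{A(M+1)\nu}\Bigr)\frac{w}{\gamma^2T}.\qedhere \]
\end{proof}

\subsection{The gap from a single path}
Positivity is the standard route to a simple ground state~\cite{ruskai} and to gap
bounds~\cite{kirsch}. For the sharp exponent we need a form in which each step through a barrier
is paid for only once.

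\begin{lemma}\label{path}
Let $E_0\le E_1$ be the two lowest eigenvalues of $L_M$, with real orthonormal eigenvectors.
Suppose that $W$ is a set of sites with $\sum_{n\in W}u_n^2\ge3/4$ for every real unit vector $u$ in their
span. Then there are $n^+,n^-\in W$ such that every walk $n^+=n^{(0)},\dots,n^{(l)}=n^-$ through
neighbouring sites of size at most $M$ satisfies
\[ E_1-E_0\ge\frac1{|W|}\,\frac{\prod_{i=1}^lX_{n^{(i-1)}n^{(i)}}}{\prod_{i=0}^l(L_{n^{(i)}n^{(i)}}+1)} . \]
\end{lemma}

\begin{proof}
We have $L_M\ge0$, and its off-diagonal entries are nonpositive. So
$G=(L_M+1)^{-1}=\int_0^\infty e^{-t}e^{-tL_M}dt$ has nonnegative entries. Split $u=u_+-u_-$ into
positive and negative parts. The function $\|u_+\|-\|u_-\|$ is odd and continuous on the unit circle
of the span, so some $u$ has $\|u_\pm\|^2=1/2$. Each part then has weight at least $1/4$ on $W$.
Choose $n^\pm\in W$ with $\pm u_{n^\pm}\ge(4|W|)^{-1/2}$. Then
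\[ \frac1{E_0+1}\ge\av{|u|,G|u|}=\av{u,Gu}+4\av{u_+,Gu_-}\ge\frac1{E_1+1}+\frac{G_{n^+n^-}}{|W|} . \]
As $E_0\ge0$, we get $E_1-E_0\ge G_{n^+n^-}/|W|$. Finally, $(L_M+1)G=1$ gives $G_{nn}\ge1/(L_{nn}+1)$ and
$G_{nn^-}\ge X_{nn'}G_{n'n^-}/(L_{nn}+1)$ for neighbours $n,n'$. Multiply these along the walk.
\end{proof}

\section{Equations and results}
\subsection{A general equation $D=0$}
We prove Theorem~\ref{upper}.

\paragraph{The gap.}
Take any $M\ge R$ and $\lambda\ge0$. Testing $L_M$ on a minimiser gives $E_0\le R+A$. We may assume
$E_1\le R+A+1$, since otherwise the gap exceeds $1$. By (a) and~\eqref{decay}, a unit vector $u$ in
the span of the two lowest eigenvectors has $|u_n|\le\sqrt2\,2^{\rho(R)-|n|}$. Its weight beyond a
radius $\rho'=\rho(R)+C\log(2R)\le R+C\sqrt R$ is therefore at most $1/8$. Also
$\av{u,\lambda Vu}\le R+A+1$. By Markov's inequality, Lemma~\ref{path} applies with
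\[ W=\{n:\ |n|\le\min(\rho',M),\ \lambda V(n)\le8(R+A+1)\}. \]

For $b\in W$, join $0$ to $b$ by a monotone lattice path whose sites lie within $1$, in each
coordinate, of the segment $\{\mu b:0\le\mu\le1\}$. Such a path is obtained by rounding $\mu b$ down and
making simultaneous jumps one at a time. Let $n$ be a site of the path close to $\mu b$. The terms of
$D$ of degree below $d$ are $O(hR^{d-1})$ at $n$ and at $b$. The part of degree $d$ is homogeneous and
has gradient $O(hR^{d-1})$ in this region. Hence
\[ |D(n)-\mu^dD(b)|\le ChR^{d-1}. \]
Since $E_g\le h^2$, this gives $V(n)\le2V(b)+Ch^2R^{2d-2}$. So along the path
\[ L_{nn}+1\le C(R+\lambda)h^2R^{2d-2}=C\sqrt R\,Q_\lambda,\qquad Q_\lambda=(1+\lambda/R)Q . \]
Because $l!\ge R^le^{-R}$ for every $l$, the product of the entries of $X$ along the path is
\[ \prod_i\alpha_i^{b_i}\sqrt{b_i!}\ \ge\ e^{-CR}R^{|b|/2}. \]
Walk from $n^+$ to $0$ and then to $n^-$ along two such paths. The length is $l\le2\rho'$, and
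Lemma~\ref{path} gives
\begin{equation}\label{gapM}
 E_1-E_0\ge\frac{e^{-CR}R^{l/2}}{(\rho'+1)^K(C\sqrt R\,Q_\lambda)^{l+1}}\ge e^{-CR}Q_\lambda^{-2R-C\sqrt R},
\end{equation}
uniformly in $M$. The operator $X$ is infinitesimally bounded relative to $N+A+\lambda V$. So $L$ is
self-adjoint with compact resolvent, and the finitely supported vectors form a core. By min--max,
the eigenvalues of $L_M$ converge to those of $L$. This proves~\eqref{gap}.

\paragraph{The time.}
The gap may close as $s\to1$, so we follow the ground state only up to $\lambda_1=4(R+A)/\epsilon$. Take
$\rho=\rho(R)$ in~\eqref{cutoff}. By (a) and~\eqref{gapM}, Lemma~\ref{follow} applies on $[0,s_1]$ with
$\gamma=e^{-CR}Q^{-2R-C\sqrt R}$. Put $c=2d+3K$. As $M\le CR\log T$, the distance from $\psi(s_1)$ to the ground
state $\phi(s_1)$ of $H_M(s_1)$, up to a phase, is at most
\[ \frac{\sqrt\epsilon}2\,\frac{Y(\log T)^c}{T},\qquad Y=Ch^2R^c\gamma^{-2}\ge3 . \]
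This is at most $\sqrt\epsilon/2$ for all $T\ge CY(\log Y)^c$. That condition follows from~\eqref{time},
because $\log Y\le CR\log(2hR)$ and $hR\le Q^2$.

Now evolve $\phi(s_1)$ exactly to $s=1$. By~\eqref{mono} the result has
$\av V\le(R+A)/\lambda_1=\epsilon/4$. Since $V\ge1$ away from the minimisers, its component there has norm at
most $\sqrt\epsilon/2$. The same component of $\psi(1)$ has norm at most $\sqrt\epsilon$.\qed

\subsection{Equation $m(qx-y)(qy-x)(x+y)^{d-2}+(q-1)x+qy-q^2k=0$}
We now prove Theorem~\ref{lower}. The mechanism is a late avoided crossing between distant minima,
familiar in adiabatic optimisation~\cite{amin,akr}, and passed at the Landau--Zener rate.
The task is to realise it by a polynomial that saturates the estimates above.

Fix $d\ge2$, $\eta\in(0,1)$ and an integer $q\ge64/\eta$, on which constants may now depend. Put $B=q^2+q-1$,
which is coprime to $q$. Take positive integers $k$ and $m$ with
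\[ q^2k\equiv1\pmod B,\qquad m\ge2qr,\quad\text{where }r=(q+1)k . \]
Let $D$ be the polynomial in the heading, and set
\[ j=(q^2k-1)/B,\qquad z=(qk,k),\qquad p=(j,qj). \]
The coefficients of $D$ are bounded by $h_m=2^d(q+1)^2m$. Put $Q_1=h_m^2r^{2d-3/2}$.

\begin{proposition}\label{decoy}
The only solution of $D=0$ is $z$, which has size $r$. As $r\to\infty$, the probability of the
outcome $p$ tends to $1$, uniformly in $m$ and in $Q_1^{\eta r}\le T\le Q_1^{(4-\eta)r}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the values of $D$.}
Call $(qv,v)$ and $(v,qv)$, $v\in\mathbb N$, the \emph{ray sites}. On them
\[ D(qv,v)=q^2(v-k),\qquad D(v,qv)=Bv-q^2k=B(v-j)-1 . \]
The function $\ell(x,y)=x-y$ takes distinct multiples of $q-1$ on the ray sites, so no two of them are
neighbours. At any other site $n=(x,y)$, the integers $qx-y$ and $qy-x$ are nonzero and have sum
$(q-1)|n|$. Their product has modulus at least $(q-1)|n|/2$. Also
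$|(q-1)x+qy-q^2k|\le qr|n|\le m|n|/2$. Therefore
\begin{equation}\label{values}
\begin{gathered}
 V(z)=0,\qquad V(p)=1,\qquad V(n)\ge q^4\ \text{ for }n\ne p,z,\\
 V(n)\ge m^2|n|^{2d-2}\ \text{ off the rays}.
\end{gathered}
\end{equation}

From now on $r$ is large. Write $\omega_n=|n|+A+\lambda V(n)$ for the diagonal of $L$. Then
\[ \omega_p-\omega_z=\lambda-\lambda_c,\qquad\lambda_c=(q+1)(k-j)\in[r/(q+3),\,r]. \]
Take $\rho=\rho(r)$ in~\eqref{cutoff}. Then $M\le Cr\log Q_1$, so every fixed polynomial in $h_m$ and $M$ is at
most $Q_1^C$. Testing on the span of $|p\rangle$ and $|z\rangle$ shows that the two lowest eigenvalues of $H_M(s)$
satisfy (b). So does the lowest eigenvalue when $z$ is deleted.

\smallskip
\emph{Step 2: for $\lambda\le\lambda_c-1$ the gap of $L_M$ is at least $Q_1^{-C\sqrt r}$.}
We may assume that the gap is at most $1/16$. It suffices to find a set $W\subset\{|n|\le r\}$ of diameter
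$O(\sqrt r)$ for Lemma~\ref{path}. Indeed, any two of its sites are then joined by a walk of length
$O(\sqrt r)$ in $\{|n|\le r\}$, where $L_{nn}+1\le Q_1^C$ and the hopping weights are at least $\min_i\alpha_i$.

Every edge $nn'$ has an endpoint $n$ off the rays, and $X_{nn'}^2\le2A|n|$. Sum the inequality
$2X_{nn'}|u_nu_{n'}|\le u_{n'}^2/64+64X_{nn'}^2u_n^2$ over the edges. Each site has at most four neighbours, so
\begin{equation}\label{form}
 \av{u,Xu}\le\frac1{16}\|u\|^2+C_1\sum_{n\text{ off the rays}}|n|u_n^2,\qquad C_1=512A .
\end{equation}
Note that $V(0)=q^4k^2\le m^2/4$. If $\lambda m^2\le2C_1+2$, then $E_1\le\omega_0+1/16\le C$. In this case $N\le2H_I+2A$
allows $W=\{|n|\le C\}$.

Suppose that $\lambda m^2>2C_1+2$. By~\eqref{values}, $\omega_n-C_1|n|\ge\omega_0+1$ off the rays. Let $\omega_{\min}$ be the
least value of $\omega_n$ on the rays, and let $W$ consist of the ray sites with $\omega_n\le\omega_{\min}+1/2$.
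Since $\omega_{\min}\le\omega_z=r+A$, these have size at most $r$. For a real unit vector $u$ in the span of the
two lowest eigenvectors, \eqref{form} gives
\[ \omega_{\min}+\frac1{16}\ge\av{u,L_Mu}\ge\omega_{\min}-\frac1{16}+\frac12\sum_{n\notin W}u_n^2 . \]
So $W$ carries weight at least $3/4$.

It remains to bound its diameter. On the ray $(v,qv)$ the diagonal is the quadratic
$A+(q+1)v+\lambda(Bv-q^2k)^2$. If $\lambda\le1/(2Bq^2k)$, its slope is at least $q$ for $v\ge0$, and only $v=0$ can lie
in $W$. Otherwise its leading coefficient is at least $1/(2k)$. If $v_1<v_2$ both give sites of $W$, then
$(v-v_1)(v_2-v)/(2k)\le1/2$ for each integer $v$ between them. So $v_2-v_1=O(\sqrt r)$.
On the ray $(qv,v)$ there are three cases.
\begin{itemize}
\item If $v\ge k$, the diagonal is at least $\omega_z\ge\omega_p+1$, so the site is not in $W$.
\item If $q+3\le v<k$, put $v'=\lceil q^2v/B\rceil$. Then $v'\le v-1$ and $q^2v\le Bv'\le Bj<q^2k$. The site
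$(v',qv')$ has no larger $V$, and its size is smaller by at least $q+1$. So $(qv,v)\notin W$.
\item If $v\le q+2$, the site $(v,qv)$ has the same size and no larger $V$. It is at bounded
distance from $(qv,v)$, and lies in $W$ whenever $(qv,v)$ does.
\end{itemize}
Hence $W$ has diameter $O(\sqrt r)$.

\smallskip
\emph{Step 3: the spectrum for $\lambda\ge\lambda_c-1$.}
Here $\lambda\ge r/(2q)$, so
\begin{equation}\label{barrier}
 \lambda V(n)/2\ge q^4\lambda/2\ge r+A+\lambda\ge\max(\omega_p,\omega_z)\qquad(n\ne p,z).
\end{equation}
Let $e_p\le\omega_p$ be the lowest eigenvalue of $L_M$ with $z$ deleted, and let $f$ be its real unit
eigenvector, extended by $f_z=0$. Let $e_z\le\omega_z$ be the lowest eigenvalue with $p$ deleted.
Deleting both sites leaves a matrix that is at least $q^4\lambda$. By interlacing, the third eigenvalue
$E_2$ of $L_M$ and the second eigenvalue of either once-deleted matrix are at least $q^4\lambda$.
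By~\eqref{barrier}, they exceed $E_1$, $e_p$ and $e_z$ by at least $1+\lambda$.

Put $f^\perp=f-f_p|p\rangle$ and pair the eigenvalue equation with $f^\perp$. The neighbours of $p$ are off
the rays, so~\eqref{values} and~\eqref{barrier} give
\[ \tfrac\lambda2\|V^{1/2}f^\perp\|^2\le\av{f^\perp,(L-e_p)f^\perp}=f_p\av{f^\perp|X|p}\le\frac{C\sqrt r}{m}\|V^{1/2}f^\perp\| . \]
Thus $\|f^\perp\|\le\|V^{1/2}f^\perp\|\le Cr^{-3/2}$. The equation at $p$ now gives $e_p=\omega_p+O(1/r)$, and
$de_p/d\lambda=\av{f,Vf}=1+o(1)$. The same argument at $z$ gives $e_z=\omega_z+O(1/r)$ and $de_z/d\lambda=o(1)$.
These estimates are uniform in $\lambda$. So $e_p-e_z$ has slope at least $1/2$ and vanishes at a point
$\lambda_*=\lambda_c+O(1/r)$. Interlacing gives
\begin{equation}\label{cross}
 E_0\le\min(e_p,e_z),\qquad E_1\ge\max(e_p,e_z),\qquad E_1-E_0\ge|\lambda-\lambda_*|/2 .
\end{equation}

\emph{Step 4: the tunnelling amplitude.}
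We claim that, for $\lambda\ge\lambda_c-1$,
\begin{equation}\label{beta}
 \|(L_M-e_p)f\|=|(Xf)_z|\le\beta:=Q_1^{-(2-\eta/8)r}.
\end{equation}
At $n\ne p,z$, the eigenvalue equation and~\eqref{barrier} bound $|f_n|$ by the largest neighbouring
value of $|f|$ times
\[ \frac{\sigma(n)}{|n|+\lambda V(n)/2}. \]
This factor is at most $1/2$ for large $r$. If $\ell=\ell(n)$ is not a multiple of $q-1$, then $n$ is off the
rays and $|n|\ge|\ell|\ge1$. Since $2d-5/2>0$, the factor is then also at most
\begin{equation}\label{factor}
 \frac{C}{rm^2|\ell|^{2d-5/2}}\le\frac C{Q_1}\Bigl(\frac r{|\ell|}\Bigr)^{2d-5/2}.
\end{equation}
Let $F_\ell=\max\{|f_n|:\ell(n)\ge\ell\}$. For $\ell>\ell(p)$, a nonzero maximum can be attained only where
$\ell(n)=\ell$, since otherwise $F_\ell\le F_\ell/2$. Hence $F_\ell$ is at most $F_{\ell-1}$ times~\eqref{factor} when
$q-1$ does not divide $\ell$. In all cases $F_\ell\le F_{\ell-1}\le1$.

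There are $(q-2)(j+k)$ non-multiples of $q-1$ between $\ell(p)=-(q-1)j$ and $\ell(z)=(q-1)k$. They
satisfy $1\le|\ell|\le r$, so the product of their ratios $r/|\ell|$ is at most $(r^r/r!)^2\le e^{2r}$. Thus
\[ |(Xf)_z|\le\sigma(z)F_{\ell(z)-1}\le e^{Cr}Q_1^{-(q-2)(j+k)}. \]
As $r\to\infty$ we have $Q_1\to\infty$ and
\[ \frac{(q-2)(j+k)}r\to\frac{q-2}{q+1}\Bigl(1+\frac{q^2}B\Bigr)\ge2-\frac7q . \]
Since $8/q\le\eta/8$, this proves~\eqref{beta}.

\smallskip
\emph{Step 5: the passage through the crossing.}
Put $\tau=T^{-1/2}Q_1^{\eta r/4}$. The range of $T$ gives
\begin{equation}\label{tau}
 \tau\le Q_1^{-\eta r/4},\qquad\tau^2T=Q_1^{\eta r/2},\qquad\beta/\tau\le\tau T\beta\le Q_1^{-\eta r/8}.
\end{equation}
Let $s_\pm$ correspond to $\lambda_*\pm\tau$. By Steps 2 and 3, the lowest level of $H_M$ on $[0,s_-]$ and the
first excited level on $[s_+,1]$ are separated from the other levels by
\[ \gamma=\min(Q_1^{-C\sqrt r},\tau)/(Cr). \]
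For the second interval we use that $(\lambda-\lambda_*)/(1+\lambda)$ increases with $\lambda$. Lemma~\ref{follow} shows
that each of these levels is followed with error at most $Q_1^C/(\gamma^2T)=o(1)$.

At $s_-$, all levels of $L_M$ except $E_0$ are at distance at least $\tau/2$ from $e_p$, by~\eqref{cross}.
At $s_+$ the same holds for all levels except $E_1$. By~\eqref{beta} and the spectral theorem, $f$ is,
up to sign, within $O(\beta/\tau)=o(1)$ of the ground state at $s_-$ and of the first excited state at $s_+$.

On $[s_-,s_+]$ use the trial vector $e^{-iT\int(1-s)e_p\,ds}f$ in~\eqref{duhamel}. The gap of $H_M$ with $z$
deleted is at least $1$, so $\|df/ds\|\le Q_1^C$. Also $\|f\|_*\le1$ by~\eqref{decay}. As $s_+-s_-\le2\tau$,
the bounds \eqref{leak}, \eqref{beta} and~\eqref{tau} make the error at most $2\tau(Q_1^C+T\beta)=o(1)$.

Joining the three intervals shows that $\psi(1)$ is, up to a phase, within $o(1)$ of the first excited
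state of $H_M(1)$. By~\eqref{values} this state is $|p\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Use Proposition~\ref{decoy} with $\eta/2$ in place of $\eta$. Fix an admissible $k_0$ so large that the
probability of $p$ is at least $1-\epsilon$ for all $k\ge k_0$. Form a sequence of pairs $(k,m)$ as follows.
First raise $k$ from $k_0$ in steps of $B$, with $m=2qr$, as far as $r\le R$ allows. Then raise $m$ in
steps of $1$ as far as $h_m\le h$ allows. Since $h\ge CR$, all these polynomials lie in $\mathcal C(K,d,h,R)$.

Each pair covers the range $\Phi\le\log T\le(4-\eta/2)\Phi$, where $\Phi=r\log Q_1$. For large $k_0$, each step
at most doubles $\Phi$, so consecutive ranges overlap. The last pair has $r\ge R-(q+1)B$ and
$h_m\ge h/2$. Its $\Phi$ is therefore $(1-o(1))R\log Q$ as $R\to\infty$, uniformly in $h$. So the ranges
cover every $T$ from a constant $T_1$ up to $Q^{(4-\eta)R}$.

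For $T<T_1$ take $D=x-R$. By~\eqref{speed}, $P_D(T)\le A(1+T_1)^2/R\le\epsilon$ for large $R$.
\end{proof}

\subsection{Equation $(2x+1)(x-m)=0$}
We prove Theorem~\ref{stop}. Let $\theta(x)$ equal $0$ for $x\le m/4$, equal $1$ for $x\ge m/2$, and be linear in
between. On the edges where $\theta$ changes, its increment is $O(1/m)$, the entry of $X$ is $O(\sqrt m)$,
and $V\ge m^4/C$. Every solution of the Schr\"odinger equation therefore satisfies
\begin{equation}\label{flux}
 |d\av\theta/dt|\le|\av{[X,\theta]}|\le Cm^{-9/2}\av V .
\end{equation}
By~\eqref{mono0}, the algorithm has $\av V\le Cm^2$ throughout. Initially $\av\theta=O(1/m)$. So for
$T\le m^{7/3}$ the final value of $\av\theta$ is $O(m^{-1/6})$. This proves the first assertion.

Now let $m^{9/4}\le T\le m^{7/3}$. Fix $\kappa\ge1$, on which constants may depend, and put $\lambda_1=\kappa/m^2$.
For $\lambda\le\lambda_1$, testing on $|0\rangle$ gives $E_0\le A+\kappa$. So (a) holds with the constant radius $\rho(\kappa)$,
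and $M=O(\log m)$. If the gap of $L_M$ is below $1$, then $N\le2H_I+2A$ allows $W=\{x\le C\}$ in
Lemma~\ref{path}. On this set $\lambda V(x)\le\kappa(2x+1)^2\le C$. Thus the gap is at least $1/C$ in either case.
By Lemma~\ref{follow}, $\psi(s_1)$ is, up to a phase, within $Cm^2(\log m)^7/T=o(1)$ of the ground state
$\phi(s_1)$ of $H_M(s_1)$.

Evolve $\phi(s_1)$ exactly to $s=1$. It starts with $\av N\le C$, hence $\av\theta=O(1/m)$. By~\eqref{mono} it
keeps $\av V\le m^2(1+A/\kappa)$. By~\eqref{flux}, its final weight on $x>m/2$ is $o(1)$. Let $P_0$ be its
final weight at $0$. We have $V(0)=m^2$, and $V(x)\ge4m^2$ for $1\le x\le m/2$. Therefore
\[ P_0+4(1-P_0)\le1+A/\kappa+o(1),\qquad\text{that is,}\qquad P_0\ge1-\frac A{3\kappa}-o(1). \]
Since $\kappa$ is arbitrary, the second assertion follows.\qed

\section{Concluding remarks}
The claims of~\cite{source} now stand as follows.
\begin{itemize}
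\item The evolution does reach the minimisers in finite time, for every polynomial. The time
\eqref{time} suffices, and no perturbation is needed to lift degeneracies.
\item The exponent in~\eqref{threshold} cannot be lowered. In the worst case the algorithm is far
slower than testing the at most $(R+1)^K$ candidates one by one.
\item For any fixed nonzero parameters $\alpha_i$, no probability threshold below $1$ identifies the
ground state. The counterexamples are Diophantine equations with a unique solution, in the full
Fock space.
\item The algorithm does not decide Hilbert's tenth problem. Its guarantee requires a bound on $R$.
Conversely, by~\eqref{speed}, any computable sufficient running time would give a computable bound
on the smallest solution, which is impossible~\cite{mat}.
\end{itemize}
In~\cite{source}, excited states with probability above $1/2$ were seen for $x-20=0$ and attributed to
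the finite time step. We have not analysed that instance, but such an observation is not in itself
evidence of numerical error. The sharp exponent remains open for one unknown, for linear equations,
and for $h$ small compared with $R$. Theorem~\ref{upper} applies in all three cases.

\begin{thebibliography}{99}
\bibitem{mat} Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{kieu1} T.~D. Kieu, ``Quantum algorithm for Hilbert's tenth problem,'' arXiv:quant-ph/0110136.
\bibitem{source} T.~D. Kieu, ``Numerical simulations of a quantum algorithm for Hilbert's tenth problem,'' arXiv:quant-ph/0304114.
\bibitem{kieu2} T.~D. Kieu, ``Quantum adiabatic algorithm for Hilbert's tenth problem: I. The algorithm,'' arXiv:quant-ph/0310052.
\bibitem{tsirelson} B. Tsirelson, ``The quantum algorithm of Kieu does not solve the Hilbert's tenth problem,'' arXiv:quant-ph/0111009.
\bibitem{hodges} A. Hodges, ``Can quantum computing solve classically unsolvable problems?,'' arXiv:quant-ph/0512248.
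\bibitem{smith} W.~D. Smith, ``Three counterexamples refuting Kieu's plan for `quantum adiabatic hypercomputation'; and some uncomputable quantum mechanical tasks,'' \emph{Appl. Math. Comput.} \textbf{178}, 184 (2006).
\bibitem{reply} T.~D. Kieu, ``On the identification of the ground state based on occupation probabilities: An investigation of Smith's apparent counterexamples,'' arXiv:quant-ph/0602145.
\bibitem{kieuproof} T.~D. Kieu, ``A mathematical proof for a ground-state identification criterion,'' arXiv:quant-ph/0602146.
\bibitem{rudolph} D. Rudolph, A. Motamedi, D. Sambrani, H.~R. Naeij, U. Chabaud, S. Gharibian and S. Mehraban, ``Energy, bosons and computational complexity,'' arXiv:2510.08545.
\bibitem{farhi} E. Farhi, J. Goldstone, S. Gutmann and M. Sipser, ``Quantum computation by adiabatic evolution,'' arXiv:quant-ph/0001106.
\bibitem{callison} A. Callison, M. Festenstein, J. Chen, L. Nita, V. Kendon and N. Chancellor, ``An energetic perspective on rapid quenches in quantum annealing,'' arXiv:2007.11599.
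\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{kato} T. Kato, ``On the adiabatic theorem of quantum mechanics,'' \emph{J. Phys. Soc. Japan} \textbf{5}, 435 (1950).
\bibitem{jrs} S. Jansen, M.~B. Ruskai and R. Seiler, ``Bounds for the adiabatic approximation with applications to quantum computation,'' \emph{J. Math. Phys.} \textbf{48}, 102111 (2007).
\bibitem{chiang} H.-T. Chiang, G. Xu and R.~D. Somma, ``Improved bounds for eigenpath traversal,'' arXiv:1311.7073.
\bibitem{cunningham} J. Cunningham, ``An $O(g^{-2}\log(g^{-1}))$ bound on the time complexity of adiabatic ground-state tracking,'' arXiv:2612.04827.
\bibitem{han} M. Han and S. Choi, ``Bounds on adiabatic path geometry from the width class of the gap profile,'' arXiv:2609.39286.
\bibitem{ruskai} M.~B. Ruskai, ``Comments on adiabatic quantum algorithms,'' arXiv:quant-ph/0203127.
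\bibitem{kirsch} W. Kirsch and B. Simon, ``Comparison theorems for the gap of Schr\"odinger operators,'' \emph{J. Funct. Anal.} \textbf{75}, 396 (1987).
\bibitem{amin} M.~H.~S. Amin and V. Choi, ``First-order quantum phase transition in adiabatic quantum computation,'' \emph{Phys. Rev. A} \textbf{80}, 062326 (2009).
\bibitem{akr} B. Altshuler, H. Krovi and J. Roland, ``Adiabatic quantum optimization fails for random instances of NP-complete problems,'' arXiv:0908.2782.
\end{thebibliography}
\end{document}
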